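\documentclass[10pt]{article}

\usepackage[hmargin=30mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\gev}{g_{\mathrm{even}}}
\newcommand{\god}{g_{\mathrm{odd}}}

\title{A domination test for finding non-orientable surfaces \\
in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    A basic embedding problem in low-dimensional topology asks whether a
    closed triangulated 3-manifold contains the non-orientable surface of
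    a given Euler genus $g$. Burton, de~Mesmay and Wagner proved that this
    problem is NP-hard, and that it lies in NP when $g$ is odd. For even $g$
    they left open whether it is decidable at all. In this paper we prove
    that the even case also lies in NP, so that the full problem is
    NP-complete. The underlying algorithm is a tree traversal over normal
    surfaces, which is made finite by a domination test. The main step is
    to show that, in the critical case, a solution of least weight
    never dominates five copies of a normal torus.
\end{abstract}

\section{Introduction}

Many decision problems in low-dimensional topology ask whether one space
can be placed inside another. Haken's algorithm for recognising the unknot
searches for an embedded disc \cite{haken}. More recently,
Matou\v{s}ek, Sedgwick, Tancer and Wagner showed how to decide whether a
2-complex embeds in the 3-sphere \cite{mstw}. If the target is an
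arbitrary 3-manifold, then the question is already difficult for closed
surfaces. The orientable ones embed everywhere, which leaves the following
problem.
\begin{quote}
    \emph{Non-orientable surface embeddability:} given a triangulation of a
    closed 3-manifold $M$ and an integer $g \geq 1$, decide whether $M$
    contains an embedded copy of $N_g$, the closed connected
    non-orientable surface with Euler characteristic $2-g$.
\end{quote}

For lens spaces this was solved by Bredon and Wood in 1969 \cite{bw}.
The general problem was studied by Burton, de~Mesmay and Wagner
\cite{bmw}, who proved that it is NP-hard, and that it lies in NP when
$g$ is odd. Their method does not apply when $g$ is even, and in this case
they left open even the existence of an algorithm.

The reason that parity matters comes from \emph{normal surface theory},
which encodes surfaces as integer points in a polyhedral cone. Every such
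point is a sum of small \emph{fundamental} points, and Euler
characteristic is additive. A surface with odd Euler characteristic
therefore has a fundamental summand with odd Euler characteristic, and this
summand is automatically non-orientable. For even $g$ there are three
obstacles:
\begin{itemize}
    \item Non-orientability is not a linear condition. It need not pass
    from a sum to any of its summands.
    \item Adding normal tori does not change the Euler characteristic.
    There can be infinitely many candidates with the correct Euler
    characteristic, and the tori affect which of them are orientable.
    \item Removing a torus can split a surface into two components of odd
    genus, and joining these again with a tube makes the genus too large.
\end{itemize}

Our algorithm resembles the tree traversal algorithm of Burton and
Ozlen \cite{bo-tree}. They enumerate vertex normal surfaces by a
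depth-first search, and prune this search with a \emph{feasibility test}
and a \emph{domination test}. The latter discards any candidate whose
support contains the support of a vertex that is already known. We apply
similar tests to an infinite search tree whose nodes are sums of
fundamental surfaces. Here a candidate is discarded if its coordinates are
at least five times those of a known vertex torus. It is easy to see that
this makes the search finite. The difficulty is to prove that some
solution survives.

We prove this in Section~\ref{s-algm}. Five copies of a torus produce
a stack of six parallel annuli inside the surface. We show that these annuli
can always be reconnected in a new way that gives a smaller solution.
Together with the bounds of Section~\ref{s-bounds}, this yields the
following results in Section~\ref{s-complexity}:
\begin{itemize}
    \item Non-orientable surface embeddability lies in NP for even $g$.
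    No assumption is made on the closed 3-manifold $M$.
    \item The least even $g$ for which $N_g$ embeds in $M$ can be
    computed in $2^{O(n^2)}$ time, where $n$ is the number of tetrahedra.
    \item In combination with \cite{bmw}, the problem for arbitrary $g$ is
    NP-complete.
\end{itemize}

The closest earlier work, besides \cite{bmw}, concerns the crosscap number
of a knot. Burton and Ozlen \cite{bo-crosscap} narrowed this
invariant down to two possible values, much as we do in
Lemma~\ref{l-two}. Jaco, Rubinstein, Spreer and Tillmann \cite{jrst}
removed the ambiguity for knots whose exteriors contain no Klein bottles
or non-separating tori, using an analysis of torus summands. We need no such
hypothesis. The use of least weight surfaces and cut-and-paste arguments
goes back to Haken and to Jaco and Oertel \cite{jo}. The rerouting of annuli
also plays a role in \cite{mstw}, and our use of crushing within an NP
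certificate follows \cite{bmw}.

\section{Preliminaries} \label{s-prelim}

All 3-manifolds are closed and, unless stated otherwise, connected. A
\emph{triangulation} consists of $n$ tetrahedra whose faces are affinely
identified in pairs; it need not be a simplicial complex. A \emph{surface}
in $M$ is closed, piecewise linear and embedded, and may be disconnected.
We write $[S]$ for its class in $H_2(M;\Z_2)$. A connected surface is
\emph{even} or \emph{odd} according to the parity of its Euler
characteristic $\chi$. Every odd surface is non-orientable.

Let $\gev(M)$ be the least even $g$ for which $N_g$ embeds in $M$, or
$\infty$ if there is none. Define $\god(M)$ likewise. Adding a small
handle turns $N_g$ into $N_{g+2}$, so for even $g$ our problem is to decide
whether $\gev(M) \leq g$. If $M$ is non-orientable then $\gev(M)=2$,
because a neighbourhood of an orientation-reversing simple loop is bounded
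by a Klein bottle. \emph{We therefore assume that $M$ is orientable until
Theorem~\ref{t-main}.} A surface in $M$ is then orientable if and only if
it is two-sided.

\begin{lemma} \label{l-homology}
    Let $S$ be a surface in $M$. If $S$ has a non-orientable component then
    $[S] \neq 0$. If $S$ has an odd component then no orientable surface
    has class $[S]$.
\end{lemma}

\begin{proof}
    A one-sided loop in $S$ has intersection number $1$ with $[S]$, which
    gives the first claim. An odd component is the union of a M\"obius band
    and an orientable surface with one boundary circle. The core $\gamma$ of
    this band is one-sided, and $2[\gamma]=0$ in $H_1(M;\Z)$. So $\gamma$
    has intersection number $1$ with $[S]$, but integer intersection
    number $0$ with every oriented surface.
\end{proof}

If $D$ is a disc with $D \cap S = \partial D$, then \emph{disc surgery}
replaces an annular neighbourhood of $\partial D$ in $S$ with two copies
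of $D$. This preserves $[S]$ and increases $\chi(S)$ by $2$.

We now recall what we need from normal surface theory; for details see
\cite{hlp,jr,matveev}. A \emph{normal surface} meets each tetrahedron in
triangles and quadrilaterals. Counting the discs of each type gives a vector
in $\Z^{7n}$, which determines the surface up to normal isotopy. The
vectors that arise are the non-negative solutions of the linear
\emph{matching equations} that use at most one quadrilateral type in each
tetrahedron (the \emph{quadrilateral constraints}). We identify a normal
surface with its vector. The \emph{weight} $w(S)$ of a surface in general
position is the number of points in which it meets the edges. Weight, Euler
characteristic and homology class are all additive on normal surfaces.

We say that $S$ \emph{dominates} $S'$ if $S \geq S'$ in every coordinate,
in which case $S-S'$ is again a normal surface. A non-empty normal surface is
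\emph{fundamental} if it dominates no other non-empty normal surface.
Fundamental surfaces are connected, and every normal surface is a sum of
them. A \emph{vertex surface} is a normal surface that is the smallest
non-zero integer point on an extreme ray of the cone of non-negative
solutions to the matching equations. Vertex surfaces are fundamental.
The connected normal surfaces with no quadrilaterals are the \emph{vertex
links}, which are small spheres around the vertices. If $S$ dominates a
vertex link, then that link is a component of $S$.

\begin{lemma}[{Hass, Lagarias and Pippenger \cite{hlp}}] \label{l-hlp}
    The coordinates of a vertex surface are at most $2^{7n}$, and those of a
    fundamental surface are at most $7n \cdot 2^{7n}$.
\end{lemma}

This holds for our triangulations as well as for simplicial ones, since it
uses only Hadamard's inequality and the fact that each matching equation has
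at most four non-zero coefficients, all $\pm 1$.

A \emph{return} of a surface is an arc of intersection with a face that has
both endpoints on the same side of that face. The following is the
standard normalisation procedure \cite{haken,jr,matveev}.

\begin{lemma} \label{l-normalise}
    Any surface $S$ in general position can be converted into a (possibly
    empty) normal surface $S'$ by isotopies, disc surgeries, and deletions of
    spheres that lie inside a tetrahedron. Moreover $w(S') \leq w(S)$, and
    this inequality is strict if $S$ has a return.
\end{lemma}

The last claim holds because the only steps of the procedure that alter the
arcs in the faces are those that reduce the weight.

A triangulation is \emph{0-efficient} if every normal sphere is a vertex
link \cite{jr}.

\begin{lemma} \label{l-efficient}
    In a 0-efficient triangulation:
    \begin{enumerate}[(i)]
        \item every connected normal surface other than a vertex link has
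        $\chi \leq 0$;
        \item every embedded sphere has class $0$;
        \item for every surface $S$ with no sphere components, there is a
        normal surface $S'$ with no sphere components for which $[S']=[S]$,
        $\chi(S') \geq \chi(S)$ and $\chi(S') \equiv \chi(S) \pmod 2$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The double of a normal projective plane would be a normal sphere that
    contains quadrilaterals, which proves (i). For the other two claims,
    apply Lemma~\ref{l-normalise} and then delete all vertex links. This
    preserves the homology class. A sphere becomes the empty surface, which
    proves (ii). A disc surgery changes the total Euler characteristic of the
    non-sphere components by $0$ or $+2$, which proves (iii).
\end{proof}

Finally, we need to examine normal surfaces with exponentially many discs.

\begin{theorem}[{Agol, Hass and Thurston \cite{aht}}] \label{t-aht}
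    The number of components of a normal surface, and their topological
    types, can be computed in time polynomial in $n$ and the bit length of
    its vector.
\end{theorem}

We can also test in polynomial time whether $[S]=0$, since this holds
precisely when the numbers of intersections with the edges form a coboundary
modulo~$2$.

\section{The tree traversal algorithm} \label{s-algm}

In this section we compute $\gev(M)$ from a 0-efficient triangulation.
Section~\ref{s-two} uses linear information to reduce the answer to two
possibilities, and Section~\ref{s-structure} presents the search that
decides between them. Sections~\ref{s-stack} and~\ref{s-rewire} prove that
the domination test in this search is safe.

\subsection{Two possible answers} \label{s-two}

\begin{defn}[Witness]
    A \emph{witness} is a surface $S$ of one of the following kinds:
    \begin{enumerate}[(W1)]
        \item $S$ is connected, even and non-orientable;
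        \item $S$ is connected and even, and $[S] \neq 0$;
        \item $S$ has exactly two components, and both are odd.
    \end{enumerate}
    Its \emph{value} is $2-\chi(S)$ as a witness of kind (W1), and
    $4-\chi(S)$ as a witness of kind (W2) or (W3).
\end{defn}

\begin{lemma} \label{l-witness}
    In any orientable 3-manifold $M$, the least value of a witness is
    $\gev(M)$.
\end{lemma}

\begin{proof}
    An embedded $N_g$ with $g$ even is a witness of value $g$. Conversely,
    we show that a witness of value $v$ gives an embedded $N_v$. For (W1)
    there is nothing to do. For (W3), join the two components with a tube.
    For (W2), add a small handle if $S$ is non-orientable. If $S$ is
    orientable then it is non-separating, so we can attach a tube that runs
    from one side of $S$ to the other. The result is one-sided.
\end{proof}

For the remainder of Sections~\ref{s-algm} and~\ref{s-bounds} we fix a
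0-efficient triangulation $\tri$ of $M$ with $n$ tetrahedra.

\begin{defn}[Active surface]
    A surface $S$ is \emph{active} if it has no sphere components, $\chi(S)$
    is even, and $[S] \neq 0$. We write $\mu$ for the supremum of $\chi(S)$
    over all active surfaces.
\end{defn}

\begin{lemma} \label{l-two}
    If there is no active surface then $\gev(M)=\infty$. Otherwise
    $\mu=\chi(R)$ for some active normal surface $R$ that is a sum of at
    most two fundamental surfaces. One or two components of $R$ form a witness
    of value at most $4-\mu$, and
    \[ \gev(M) \in \{2-\mu,\ 4-\mu\}. \]
\end{lemma}

\begin{proof}
    By Lemma~\ref{l-homology}, an embedded $N_g$ with $g$ even is active.
    This proves the first claim, and shows that $\gev(M) \geq 2-\mu$.

    Let $S$ be active. By Lemma~\ref{l-efficient}(iii) there is an active
    normal surface $S'$ with $\chi(S') \geq \chi(S)$. Write $S'$ as a sum of
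    fundamental surfaces. None of these is a vertex link, so each has
    $\chi \leq 0$. If some summand is even and has non-zero class, let $R$ be
    this summand. Otherwise the odd summands are even in number, and their
    classes add up to $[S'] \neq 0$. Two of them therefore have different
    classes, and we let $R$ be the sum of these two. In either case $R$ is
    dominated by $S'$ and so contains no vertex link. It follows that $R$
    is active and $\chi(S) \leq \chi(R) \leq 0$. Hence $\mu$ is attained by a
    surface $R$ of this form.

    Every component of this $R$ has $\chi \leq 0$, so every union of its
    components has $\chi \geq \mu$. If $R$ has an odd component then it has
    two, and these form a witness of kind (W3). Otherwise a component with
    non-zero class is a witness of kind (W2). The value is at most $4-\mu$,
    and we finish with Lemma~\ref{l-witness}.
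\end{proof}

\subsection{The structure of the algorithm} \label{s-structure}

It remains to decide whether $M$ contains a non-orientable connected
surface with $\chi=\mu$. Our domination test rests on the following result.

\begin{theorem} \label{t-dominate}
    Suppose that $\gev(M)=g=2-\mu$. Then there is a normal surface $F$
    homeomorphic to $N_g$ that does not dominate $5T$ for any normal torus
    $T$.
\end{theorem}

We prove this in Sections~\ref{s-stack} and~\ref{s-rewire}. First we show
how it is used.

\begin{algorithm} \label{a-tree}
    The following procedure computes $\gev(M)$ from the 0-efficient
    triangulation $\tri$.

    List the vertex surfaces, and the set $\Phi$ of all fundamental surfaces
    other than vertex links. If some vertex surface is a Klein bottle, output
    $2$. Otherwise examine the sums of one or two members of $\Phi$. If
    none is an active normal surface, output $\infty$. If some are, let $\mu$
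    be their largest Euler characteristic.

    Now traverse the tree whose root is the zero vector, and in which the
    children of a node $X$ are the vectors $X+S$ for $S \in \Phi$.
    Process a child $Y$ if this vector has not been processed before and it
    passes both of the following tests:
    \begin{enumerate}[(a)]
        \item \emph{Feasibility test:} $Y$ satisfies the quadrilateral
        constraints, and $\chi(Y) \geq \mu$.
        \item \emph{Domination test:} $Y$ does not dominate a vertex link,
        and does not dominate $5T$ for any vertex surface $T$ that is a torus.
    \end{enumerate}
    If some processed node is homeomorphic to $N_{2-\mu}$, output $2-\mu$.
    If the traversal ends without this happening, output $4-\mu$.
\end{algorithm}

\begin{theorem} \label{t-correct}
    Algorithm~\ref{a-tree} terminates, and its output is $\gev(M)$.
\end{theorem}

\begin{proof}
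    Only finitely many vectors pass both tests, as we show in
    Lemma~\ref{l-bound} below. Every vector that passes both tests is
    eventually processed, unless the algorithm stops first. This is because it
    is a sum of members of $\Phi$, each with $\chi \leq 0$, and so its
    partial sums also pass both tests.

    By Lemma~\ref{l-two}, we need only show that the algorithm finds a copy
    of $N_{2-\mu}$ whenever $\gev(M)=2-\mu$ and the traversal is run. The
    surface $F$ of Theorem~\ref{t-dominate} is such a copy, and it passes
    both tests.
\end{proof}

\subsection{Justifying the domination test: finding a stack} \label{s-stack}

In this section and the next we assume that $\gev(M)=g=2-\mu$. We call a
surface \emph{optimal} if it is homeomorphic to $N_g$ and is in general
position with respect to $\tri$. Let $w_0$ be the least weight of an optimal
surface.

\begin{lemma} \label{l-least}
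    Let $E$ be an optimal surface.
    \begin{enumerate}[(i)]
        \item If $D$ is a disc with $D \cap E = \partial D$, then
        $\partial D$ bounds a disc in $E$.
        \item There is a normal optimal surface of weight at most $w(E)$.
        \item If $E$ has a return then $w(E) > w_0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Surgery along $D$ gives a surface with non-zero class and $\chi=\mu+2$.
    This cannot be active, so it has a sphere component. If $\partial D$ is
    non-separating in $E$, then the entire surface is a sphere with non-zero
    class, contrary to Lemma~\ref{l-efficient}(ii). So $\partial D$
    separates $E$, and one side is a disc. This proves (i).

    Now normalise $E$ using Lemma~\ref{l-normalise}. By (i), at every stage
    the surface consists of one copy of $N_g$ together with some spheres.
    This gives (ii) and (iii).
\end{proof}

We fix a normal optimal surface $F$ of weight $w_0$, and will show that it
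satisfies Theorem~\ref{t-dominate}.

\begin{defn}[Stack]
    Let $Q$ be the rectangle $[0,1] \times [0,7]$. A \emph{stack} is an
    embedded solid torus $W = S^1 \times Q$ in $M$ that meets $F$ in
    precisely the six annuli $S^1 \times [0,1] \times \{i\}$ for
    $i=1,\ldots,6$. It is \emph{essential} if none of their cores bounds a
    disc in $F$.

    The \emph{ends} of the stack are the points $\ell_i=(0,i)$ and
    $r_i=(1,i)$ on the left and right sides of $Q$. A \emph{wiring} $\omega$
    is a family of six disjoint arcs in $Q$ that join the twelve ends in
    pairs. It is \emph{non-trivial} if some arc has both of its ends on the same
    side. We write $F_\omega$ for the surface obtained from $F$ by replacing
    $F \cap W$ with $S^1 \times \omega$.
\end{defn}

We always draw a wiring so that the middle segment
$\{\frac12\} \times [0,7]$ meets each left-to-right arc once, and misses all
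other arcs. A non-trivial wiring meets this segment at most four times.

\begin{lemma} \label{l-stack}
    Suppose that $F$ dominates $5T$ for some normal torus $T$. Then, after a
    normal isotopy, $F$ has an essential stack that is disjoint from the edges
    of $\tri$, and for which $F_\omega$ has a return whenever $\omega$ is
    non-trivial.
\end{lemma}

\begin{proof}
    Write $F=G+5T$. The normal surface $G$ has $\chi(G)=\chi(F)$. It
    contains no vertex link, so all of its components have $\chi \leq 0$.

    We use the standard fibred neighbourhood $N$ of the branched surface
    formed by the disc types of $F$ \cite{fo,jo}. This is foliated by
    intervals, which we call fibres, and the edges and faces of $\tri$ meet
    $N$ in unions of fibres. Both $G$ and $T$ can be placed in the interior
    of $N$ transverse to the fibres. Conversely, a surface in $N$ that is
    transverse to the fibres is normal, and is determined by the number of
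    times that it crosses each fibre. Within each face of $\tri$, the set
    $N$ is a union of fibred rectangles. There is an \emph{edge rectangle}
    along each side that $F$ meets, which is crossed by all arcs ending on
    that side. There is also a \emph{corner rectangle} for each type of normal
    arc in $F$, which joins two edge rectangles.

    We proceed in three stages.
    \begin{enumerate}
        \item \emph{Each curve of $G \cap T$ gives a stack.}

        Put $G$ and $T$ in general position. Then $G \cap T$ is a union of
        disjoint simple closed curves, which avoid the edges and cross the
        faces transversely. We may assume that these crossings lie in the
        interiors of rectangles, and on distinct fibres.

        Since $T$ is two-sided, it has a product neighbourhood made of
        subintervals of fibres. For each curve $c$ of $G \cap T$, let $W_c$ be
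        the part of this neighbourhood over a thin annulus $A_c \subset T$
        around $c$. If the neighbourhood and the annuli are thin enough, then
        the $W_c$ are disjoint and avoid the edges. Moreover $G \cap W_c$ is
        the graph of a function on $A_c$ that changes sign along $c$.

        Take five parallel copies of $T$, so close to $T$ that they meet $G$
        only in the interiors of the $W_c$. Each $W_c$ now contains six
        graphs over $A_c$, which are disjoint over $\partial A_c$. Replace them
        with six disjoint graphs that have the same boundary. The result is
        embedded and transverse to the fibres, and it crosses each fibre as
        often as $G+5T$ does. It is therefore $F$. After reparameterising the
        fibres, each $W_c$ is a stack.

        \item \emph{Some stack $W_c$ is essential.}

        Let $\gamma$ and $\gamma'$ be the cores of two consecutive annuli in a
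        stack, and suppose that $\gamma$ bounds a disc $D \subset F$. We claim
        that $\gamma'$ bounds a disc in $F$ also. This is clear if
        $\gamma' \subset D$. Otherwise, take the union of $D$ with the
        vertical annulus between $\gamma$ and $\gamma'$, and push $D$ slightly
        off $F$ on the side where this annulus lies. We obtain a disc that meets
        $F$ only in its boundary $\gamma'$, and Lemma~\ref{l-least}(i)
        proves the claim.

        Suppose now that no stack $W_c$ is essential. By the claim, all
        cores in all of these stacks bound discs in $F$. As $F$ is not a
        sphere, any two of these discs are nested or disjoint. Removing the discs
        and the annuli from $F$ leaves a connected surface $F_0$, which is $N_g$
        with holes. Since $F_0$ lies outside the stacks and is
        non-orientable, it is contained in a component $G_0$ of $G$.

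        So $G_0$ is non-orientable, and $\chi(G_0) \leq \chi(F)$ because it
        contains $F_0$. On the other hand,
        $\chi(G_0) \geq \chi(G)=\chi(F)$. Therefore $G_0$ is optimal. This is
        impossible, since $w(G_0) \leq w(G) < w_0$.

        \item \emph{For an essential stack $W=W_c$, every non-trivial wiring
        creates a return.}

        The stack $W$ must meet some face $\Delta$, since otherwise its cores
        would lie inside normal discs of $F$. We may choose its coordinates so
        that $W \cap \Delta$ is a union of cross-sections
        $\{\theta\} \times Q$. Each of these lies inside one rectangle, and
        no fibre meets two of them.

        Let $P$ be a rectangle in $\Delta$ that contains a cross-section, and
        choose it to be an edge rectangle if possible. Suppose that $F$ crosses
        $P$ in $m$ parallel arcs. The fibre through the middle of the
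        cross-section meets $F_\omega$ at most $m-2$ times. Each of the two
        bounding fibres of $P$ still meets $F_\omega$ in $m$ points. Hence,
        for each bounding fibre, some arc of $F_\omega \cap P$ has both of
        its endpoints on that fibre.

        If $P$ is an edge rectangle, then one bounding fibre lies on a side of
        $\Delta$ and we have a return. If $P$ is a corner rectangle, then no edge
        rectangle of $\Delta$ has been altered. Both ends of our arc then
        continue across the same edge rectangle, and again we have a return.
        \qedhere
    \end{enumerate}
\end{proof}

\subsection{Justifying the domination test: rewiring the stack}
\label{s-rewire}

Fix an essential stack $W$ for $F$. We call the components of the closure
of $F \setminus W$ \emph{pieces}. Each end $p$ corresponds to a boundary
circle $S^1 \times \{p\}$ of some piece, and we say that $p$ is an end of
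that piece. No piece is a disc, and so every piece has $\chi \leq 0$. For
every wiring $\omega$, it follows that
\begin{equation} \label{e-rewire}
    \chi(F_\omega)=\mu, \qquad [F_\omega]=[F], \qquad
    \mbox{every component of $F_\omega$ has $\chi \leq 0$.}
\end{equation}
For the second statement, note that $F$ and $F_\omega$ differ by a 2-cycle
in the solid torus $W$.

Give the ends the \emph{signs} $\varepsilon(\ell_i)=(-1)^i$ and
$\varepsilon(r_i)=-(-1)^i$. These alternate around $\partial Q$. An arc of
a wiring has an even number of ends on either side of it, and so it always
joins ends of opposite sign. A \emph{labelling} assigns a label
$z(p) \in \{0,1\}$ to each end $p$. It is \emph{balanced} if
$\sum_p \varepsilon(p) z(p)=0$.

\begin{lemma} \label{l-label}
    Let $z$ be a balanced labelling in which two consecutive ends on the same
    side of $Q$ have equal labels. Then there is a non-trivial wiring in which
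    every arc joins ends with equal labels.
\end{lemma}

\begin{proof}
    Join the two given ends by an arc close to $\partial Q$, and discard them.
    The remaining ends still alternate in sign and are still balanced. If any
    ends remain, then two cyclically consecutive ones have equal labels.
    Otherwise the labels would alternate, so all ends labelled $1$ would have
    the same sign, contrary to balance. Join these two, discard them, and repeat.
\end{proof}

The next two lemmas show that a non-trivial wiring can preserve
non-orientability, and that a non-trivial wiring can preserve parity.

\begin{lemma} \label{l-onesided}
    There is a non-trivial wiring $\omega$ for which $F_\omega$ has a
    non-orientable component.
\end{lemma}

\begin{proof}
    If some piece is non-orientable then any non-trivial wiring will do.
    Otherwise choose a transverse orientation for each piece. At an end $p$,
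    this points along $\partial Q$. Set $\tau(p)=1$ if it points clockwise,
    and $\tau(p)=-1$ if not. The transverse orientations extend across the
    annulus given by an arc from $p$ to $q$ if and only if
    $-\tau(p)\tau(q)=1$.

    A \emph{circuit} for a wiring is a cyclic sequence of distinct pieces
    $P_1,\ldots,P_k$, with distinct ends $p_j,q_j$ of each $P_j$, in which
    $q_j$ is joined to $p_{j+1}$ by an arc (indices modulo $k$). A loop that
    follows this circuit is one-sided precisely when
    \[ \prod_{j=1}^k \bigl(-\tau(q_j)\tau(p_{j+1})\bigr) =
       \prod_{j=1}^k s_j = -1,
       \qquad \mbox{where } s_j=-\tau(p_j)\tau(q_j). \]
    Note that $s_j$ depends only on the pair $\{p_j,q_j\}$, and not on the
    wiring. Since $F$ is one-sided, its own horizontal wiring has a circuit with
    $\prod_j s_j=-1$. Fix such a circuit.

    Call a pair $\{p_j,q_j\}$ positive or negative if both of its ends have
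    that sign, and mixed otherwise. As $q_j$ and $p_{j+1}$ always have opposite
    signs, there are equally many positive and negative pairs. We can
    therefore divide the pairs into groups, each consisting of either one mixed
    pair, or one positive and one negative pair. In at least one group, the
    product of the $s_j$ is $-1$.

    Label the ends in this group $1$, and all other ends $0$. This labelling is
    balanced. At most four ends are labelled $1$, so one side of $Q$ contains at
    most two of them. That side has two consecutive ends labelled $0$.
    Let $\omega$ be the non-trivial wiring given by Lemma~\ref{l-label}.
    It joins the ends of our group amongst themselves, always with opposite
    signs. The group therefore forms a circuit for $\omega$ of length one or
    two, and this circuit is one-sided.
\end{proof}

\begin{lemma} \label{l-even}
    There is a non-trivial wiring $\omega$ for which every component of
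    $F_\omega$ is even.
\end{lemma}

\begin{proof}
    Call a labelling \emph{correct} if, for each piece $P$, the labels of the
    ends of $P$ add up to $\chi(P)$ modulo~$2$. If a wiring joins only equal
    labels of a correct labelling, then every component of $F_\omega$ is even.
    By Lemma~\ref{l-label}, it is enough to find a correct balanced labelling
    that does not alternate along both sides of $Q$.

    Consider the connected graph whose nodes are the pieces, and whose edges are
    the six annuli of $F \cap W$. Since $\chi(F)$ is even, an even number of
    pieces have odd Euler characteristic. Join these in pairs by paths in the
    graph, and take the sum of the paths modulo~$2$. Set
    $z(\ell_i)=z(r_i)=1$ if the $i$th annulus appears in this sum, and
    $z(\ell_i)=z(r_i)=0$ if not. Then $z$ is correct and balanced.

    We are done unless $z(\ell_i)$ alternates with $i$, so assume that it does.
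    Flipping any one label on the left then changes
    $\sum_p \varepsilon(p)z(p)$ by the same amount $\delta=\pm1$, and flipping
    any one label on the right changes it by $-\delta$. There are three cases.
    \begin{itemize}
        \item Some piece has both a left end and a right end. Flip these two
        labels.
        \item Some piece has two left ends, and some piece has two right ends.
        Flip these four labels.
        \item Neither of the above holds.
    \end{itemize}
    In the first two cases the new labelling is correct and balanced. We have
    flipped one or two of the six labels on the left, so these no longer
    alternate, and we are done.

    It remains to rule out the third case. By symmetry, we may assume there that
    each $r_i$ is the only end of its piece. The Euler characteristics of these
    six pieces then alternate in parity. Take the wiring that joins
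    $r_{2j-1}$ to $r_{2j}$ and $\ell_{2j-1}$ to $\ell_{2j}$ for $j=1,2,3$.
    The resulting surface has at least three odd components. Let $S$ be the
    union of two of them. By Lemma~\ref{l-homology}, $S$ is active. By
    (\ref{e-rewire}), the third has $\chi \leq -1$ and all other components have
    $\chi \leq 0$. Hence $\chi(S) > \mu$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-dominate}]
    Suppose that $F$ dominates $5T$ for some normal torus $T$, and take the
    essential stack given by Lemma~\ref{l-stack}.

    We claim that, for some non-trivial wiring $\omega$, the surface $F_\omega$
    has a component $C$ that is both even and non-orientable. First try the
    wiring of Lemma~\ref{l-onesided}. This succeeds unless the resulting surface
    has an odd component. In that case, Lemma~\ref{l-homology} shows that no
    orientable surface has class $[F]$. So \emph{every} wiring gives a
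    non-orientable component, and the wiring of Lemma~\ref{l-even} succeeds.

    By (\ref{e-rewire}) we have $\chi(C) \geq \mu = 2-\gev(M)$, and so $C$ is
    optimal. Since the stack avoids the edges of $\tri$, we have
    $w(F_\omega)=w_0$. Moreover, $F_\omega$ has a return. If this return lies in
    $C$, then $w(C) \leq w_0$ contradicts Lemma~\ref{l-least}(iii). If it lies
    in another component, then that component has positive weight. This gives
    $w(C)<w_0$, which is again a contradiction.
\end{proof}

\section{Arithmetical bounds} \label{s-bounds}

We now bound the coordinates of the surfaces that survive the domination
test. This completes the proof of Theorem~\ref{t-correct}, and it also
provides short certificates. Let $B(n)=133\,n^2\,2^{14n}$.

\begin{lemma} \label{l-bound}
    Suppose that $M$ contains an active surface, and that no vertex surface is a
    Klein bottle. If $Y$ passes both tests of Algorithm~\ref{a-tree}, then
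    every coordinate of $Y$ is at most $B(n)$.
\end{lemma}

\begin{proof}
    By Carath\'eodory's theorem, $Y=\sum_i \lambda_i V_i$ for at most $7n$
    primitive integer vectors $V_i$ on extreme rays, with real coefficients
    $\lambda_i>0$. The support of each $V_i$ lies in that of $Y$. Each $V_i$
    therefore satisfies the quadrilateral constraints, and is a vertex surface.
    No $V_i$ is a vertex link: a link has coordinates $0$ and $1$, so $Y$
    would dominate it. Hence every $\chi(V_i) \leq 0$.

    If $\chi(V_i)=0$ then $V_i$ is a torus, and the domination test gives
    $\lambda_i<5$. The remaining $V_i$ have $\chi(V_i) \leq -1$, so their
    coefficients add up to at most $-\chi(Y) \leq -\mu$. By Lemma~\ref{l-hlp},
    every coordinate of $Y$ is at most $(35n-\mu)\,2^{7n}$.

    To bound $-\mu$, note that a normal surface with $d$ discs has at most $2d$
    normal arcs, and so has $\chi \geq -d$. The surface $R$ of Lemma~\ref{l-two}
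    has at most $7n \cdot 14n \cdot 2^{7n}$ discs. Therefore
    $-\mu \leq 98\,n^2\,2^{7n}$, and the result follows.
\end{proof}

\begin{corollary} \label{c-small}
    Let $\tri$ be a 0-efficient triangulation of the orientable 3-manifold $M$.
    If $\gev(M)$ is finite, then there is a normal witness of value $\gev(M)$
    whose coordinates are at most $B(n)$. If $\god(M)$ is finite, then some
    fundamental surface is homeomorphic to $N_{\god(M)}$.
\end{corollary}

\begin{proof}
    If some vertex surface is a Klein bottle, we use this as the witness. If
    $\gev(M)=4-\mu$, we use the witness from Lemma~\ref{l-two}. In both cases
    Lemma~\ref{l-hlp} gives the bound. Otherwise we use the surface $F$ of
    Theorem~\ref{t-dominate}, and apply Lemma~\ref{l-bound}.

    The second claim is the argument of \cite{bmw}. Apply
    Lemma~\ref{l-efficient}(iii) to a copy of $N_{\god(M)}$, and write the result
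    as a sum of fundamental surfaces. Each summand has $\chi \leq 0$, and at
    least one is odd. This summand is non-orientable, and its Euler genus is at
    most $\god(M)$.
\end{proof}

\section{Time and certificate complexity} \label{s-complexity}

It remains to remove the assumption of 0-efficiency. We do this by
decomposing $M$ as a connected sum.

\begin{lemma} \label{l-sum}
    Let $M = M_1 \# \cdots \# M_k$ be orientable. Then $\gev(M)$ is the least of
    the numbers $\gev(M_i)$ and $\god(M_i)+\god(M_j)$ for $i \neq j$.
\end{lemma}

\begin{proof}
    Any surface in $M_i$ can be moved off the balls that are used to form the
    connected sum. Lemma~\ref{l-witness} then shows that $\gev(M)$ is at most
    each of the given numbers.

    For the converse, suppose that one or two components of a surface form a
    witness of value at most $v$. We claim that this remains true after any disc
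    surgery. We may assume that the surgery affects a component $C$ of the witness.
    If it splits $C$ into $C_1$ and $C_2$, then $\chi(C_1)+\chi(C_2)=\chi(C)+2$,
    and so each $\chi(C_i) \geq \chi(C)$.
    \begin{itemize}
        \item For a witness of kind (W3), the surgery leaves an odd component
        with $\chi \geq \chi(C)$, which we use in place of $C$.
        \item For kinds (W1) and (W2), suppose first that $C$ stays connected.
        The result is a witness of kind (W2) with value $2-\chi(C)$.
        If $C$ splits into two odd components, these form a witness of kind (W3)
        with value $2-\chi(C)$. If $C$ splits into two even components, then one of
        them is a witness of the same kind as $C$, with no larger value.
    \end{itemize}
    This proves the claim.

    Now take a copy of $N_g$ in $M$ with $g=\gev(M)$, and a family of $k-1$
    disjoint separating spheres that cut $M$ into punctured copies of the $M_i$.
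    Surgeries along innermost discs in these spheres give a witness of value at most
    $g$ that avoids them. If it lies in a single $M_i$, then it is a witness there
    also, so $\gev(M_i) \leq g$. (For kind (W2), note that a connected surface which
    separates $M_i$ also separates $M$.) Otherwise it consists of odd surfaces in
    two different summands $M_i$ and $M_j$, and $\god(M_i)+\god(M_j) \leq g$.
\end{proof}

We use the crushing operation of Jaco and Rubinstein \cite{jr}, in the form
given by Burton \cite{crush}.

\begin{theorem}[{\cite{crush,jr}}] \label{t-crush}
    Given a triangulation of a closed orientable 3-manifold, and the vector of a
    normal sphere that is not a vertex link, one can construct in polynomial time a
    triangulation with fewer tetrahedra. The new manifold, which may be empty or
    disconnected, is obtained from the old one by undoing connected sums and deleting
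    components homeomorphic to $S^3$, $\RP^3$, $L(3,1)$ or $S^2 \times S^1$.
\end{theorem}

A triangulation that is not 0-efficient always contains such a sphere with
coordinates at most $B(n)$. To see this, write any normal sphere that is not a
vertex link as a sum of fundamental surfaces. Some summand has $\chi>0$, and it is
not a vertex link. Either this summand or its double is the sphere that we need.

\begin{theorem} \label{t-main}
    Given a triangulation with $n$ tetrahedra of a closed 3-manifold $M$, and an
    even integer $g \geq 2$, the problem of deciding whether $N_g$ embeds in $M$ lies
    in NP. Moreover, $\gev(M)$ can be computed in $2^{O(n^2)}$ time.
\end{theorem}

\begin{proof}
    Orientability can be tested in polynomial time, and if $M$ is non-orientable then
    $\gev(M)=2$. Assume then that $M$ is orientable.

    The certificate begins with a list of at most $n$ normal spheres, none of them
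    vertex links, which are to be crushed one after another. The verifier checks each
    sphere using Theorem~\ref{t-aht} and then crushes it. Let $M_1,\ldots,M_k$ be the
    components of the final triangulation. By Theorem~\ref{t-crush}, $M$ is the
    connected sum of $M_1,\ldots,M_k$ with some number $a$ of copies of $\RP^3$, some
    number $b$ of copies of $S^2 \times S^1$, and some copies of $S^3$ and $L(3,1)$.
    The verifier finds $a$ and $b$ by linear algebra, using
    \[ b = \dim H_1(M;\mathbb{Q}) - \sum_i \dim H_1(M_i;\mathbb{Q}), \qquad
       a+b = \dim H_1(M;\Z_2) - \sum_i \dim H_1(M_i;\Z_2). \]

    The certificate ends with at most two further normal surfaces. The verifier
    accepts if one of the following holds:
    \begin{enumerate}[(a)]
        \item $b \geq 1$ or $a \geq 2$;
        \item the certificate gives a witness of value at most $g$ in some $M_i$;
        \item $a \geq 1$, and the certificate gives an odd surface of Euler genus at
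        most $g-1$ in some $M_i$;
        \item the certificate gives odd surfaces in two different components $M_i$ and
        $M_j$, whose Euler genera add up to at most $g$.
    \end{enumerate}
    Each of these can be checked in polynomial time, by Theorem~\ref{t-aht} and the
    comment that follows it.

    We have $\gev(S^2 \times S^1)=2$, $\god(\RP^3)=1$ and $\gev(\RP^3)=\infty$
    \cite{bw}. By Lemma~\ref{l-homology}, neither $S^3$ nor $L(3,1)$ contains a
    non-orientable surface. Lemmas~\ref{l-witness} and~\ref{l-sum} now show that
    $\gev(M) \leq g$ whenever the verifier accepts. Note that the verifier never needs
    to test 0-efficiency.

    Conversely, suppose that $\gev(M) \leq g$. Crush spheres with coordinates at most
    $B(n)$ until every component is 0-efficient. This takes at most $n$ steps. By
    Lemma~\ref{l-sum} and Corollary~\ref{c-small}, one of the conditions (a)--(d) can
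    be met using surfaces with coordinates at most $B(n)$. Each surface in the
    certificate takes $O(n^2)$ bits, and so the problem lies in NP.

    For the time bound, there are $2^{O(n^2)}$ non-negative integer vectors with
    coordinates at most $B(n)$. By searching through these we can find the spheres to
    crush. In each resulting component we can likewise list the fundamental and vertex
    surfaces, and read off $\god(M_i)$ using Corollary~\ref{c-small}.
    By Lemma~\ref{l-bound}, Algorithm~\ref{a-tree} processes $2^{O(n^2)}$ nodes, each
    with $2^{O(n^2)}$ children. This gives each $\gev(M_i)$, and Lemma~\ref{l-sum}
    then gives $\gev(M)$.
\end{proof}

Burton, de~Mesmay and Wagner \cite{bmw} prove that non-orientable surface
embeddability is NP-hard, and that it lies in NP when restricted to odd $g$.
Combining their results with Theorem~\ref{t-main} gives the following.

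\begin{corollary}
    Non-orientable surface embeddability is NP-complete.
\end{corollary}

\section{Discussion}

The domination test plays a different role here from the one that it plays in
\cite{bo-tree}. There it separates the vertices of a polytope from the other
solutions, and its correctness is a fact about convexity. Here it removes the
infinite directions of a search, and its correctness is a fact about topology.
The surfaces that it discards may well be solutions, but a solution of least weight
is never amongst them.

Several questions remain. The hardness result of \cite{bmw} uses odd $g$, and we
have not shown that the even instances are NP-hard on their own. We have also
treated only closed 3-manifolds and closed surfaces. The rewiring argument takes
place inside a solid torus, so it may extend to surfaces with boundary. In
particular, it might remove the hypotheses on tori and Klein bottles from the
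crosscap number algorithm of \cite{jrst}.

Finally, we have not implemented Algorithm~\ref{a-tree}, and we have made no attempt
to optimise the constant five. The domination test itself uses only vertex
surfaces, which can be listed in singly exponential time. It would be interesting
to know whether $\gev(M)$ can be computed in $2^{O(n)}$ time as well.

\end{document}
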